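\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem \ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ed}{ed}
\newcommand{\of}{\bar{s}}
\newcommand{\ED}{\textsf{ED}}

\title{A Short Proof for Asymmetric Streaming Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asymmetric streaming model, one string can be read at will and the other arrives once, letter by letter. Farhadi, Hajiaghayi, Rubinstein and Seddighin proved that in this model the \textit{edit distance} (\ED) can be approximated deterministically within a factor $O(2^{1/\delta})$ with memory $\tilde O(n^\delta/\delta)$, for any constant $\delta>0$. We give a short, self-contained proof of their theorem.

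Earlier proofs solve an approximate closest substring problem recursively and then reconstruct distances from its solutions. We need neither step. We edit the online string into the offline string in $h=\lceil1/\delta\rceil$ stages and count the edits. A stage costs at most the current distance, so it at most doubles that distance, and the approximation factor is $1+2+\dots+2^{h-1}$. The same argument gives the same factor with $n$ replaced by the edit distance in the memory bound.
\end{abstract}

\section{Introduction}

The \textit{edit distance} (\ED) of two strings is the least number of insertions, deletions and substitutions of letters that turn one into the other. The textbook dynamic program computes it with linear memory. We are interested in using much less, in the \textit{asymmetric streaming model} of Saks and Seshadhri~\cite{SS13}, which follows the asymmetric query model of Andoni, Krauthgamer and Onak~\cite{AKO10}. Here an algorithm may query one string freely, but it sees the other only once, from left to right.

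The main theorem of Farhadi, Hajiaghayi, Rubinstein and Seddighin~\cite{FHRS20} says that, in this model, any polynomial amount of memory suffices for a constant approximation. More precisely, memory $\tilde O(n^\delta/\delta)$ gives a factor $O(2^{1/\delta})$, deterministically and in one pass.

In this work we give a simpler proof of that theorem. The approximation guarantee follows from one inequality (Claim~\ref{clm:sweep}) and a geometric sum. The analysis places no condition on how the stream is cut into windows. In Section~\ref{sec:small} we use this freedom to make the memory depend on the distance $d$ in place of the length $n$, with no loss in the approximation factor.

\begin{table}[!htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
approximation factor & memory & time & reference\\ \hline
$2^{\lceil1/\delta\rceil}-1$ & $\tilde O(n^\delta/\delta)$ & $n^{O(\log n)}$ & Theorem~\ref{thm:main}\\ \hline
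$2^{\lceil1/\delta\rceil}-1$ & $\tilde O(d^\delta/\delta)$ & $n^{O(\log n)}$ & Theorem~\ref{thm:small}\\ \hline
$O(2^{1/\delta})$ & $\tilde O(n^\delta/\delta)$ & exponential & \cite{FHRS20}\\ \hline
$O(2^{1/\delta})$ & $\tilde O(n^\delta/\delta)$ & polynomial & \cite{CJLZ20,CFH21}\\ \hline
$2^{O(1/\delta)}$ & $\tilde O(d^\delta/\delta)$ & polynomial & \cite{LZ21}\\ \hline
$3+\epsilon$ & $\tilde O_\epsilon(\sqrt d)$ & polynomial & \cite{LZ21}\\ \hline
\end{tabular}
\caption{Deterministic single-pass algorithms for strings of length $n$ at distance $d\ge1$.}
\end{table}

\subsection{Related work}

Saks and Seshadhri~\cite{SS13} approximate the distance without substitutions within $1+\epsilon$ using memory $\tilde O_\epsilon(\sqrt n)$. The same bound for \ED\ appears in \cite{FHRS20,CJLZ20}. Li and Zheng~\cite{LZ21} prove lower bounds in this model and give algorithms whose memory depends on the distance. Janczewski and Starikovskaya~\cite{JS26} study approximate pattern matching in the same model.

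\paragraph{Closest work.} The simplest earlier proof that we know is that of Cheng, Jin, Li and Zheng~\cite{CJLZ20}, whose paper was merged with \cite{FHRS20} into \cite{CFH21}. They keep the recursion of \cite{FHRS20}, but observe that its search over all mappings of windows amounts to finding the substring closest to a concatenation of substrings. Together with a small-space approximation scheme, this gives polynomial time.

We take from \cite{FHRS20} the idea of replacing a window by its closest offline substring and controlling the error by the triangle inequality. We take from \cite{CJLZ20} the idea of concatenating the replacements. With windows of fixed size, we make essentially the same replacements as their recursion, so the contribution here is the analysis. The chain of buffers that we use is the familiar merge-and-reduce scheme, as in the streaming $k$-median algorithm of Guha \textit{et al.}~\cite{GMMMO03}.

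\subsection{Preliminaries}

The input consists of an \textit{offline} string $\of$, available by random access, and an \textit{online} string $s$, which arrives as a stream. Both have length $n\ge2$, and a letter fits in $O(\log n)$ bits. We measure working memory in bits, and $\tilde O$ hides powers of $\log n$. We write $\ed$ for edit distance and put $d=\ed(s,\of)$. An \textit{$\alpha$-approximation} is a number between $d$ and $\alpha d$. Substrings are contiguous and may be empty.

Apart from the triangle inequality, we use one basic property of edit distance. For all strings $x_1,\dots,x_m$ and $y$,
\begin{equation}\label{eq:split}
\ed(x_1\cdots x_m,\,y)=\min_{y=y_1\cdots y_m}\ \sum_{i=1}^m\ed(x_i,y_i).
\end{equation}
The left side is at most the right because the pieces can be edited separately. It is at least the right because an optimal alignment can be cut at the boundaries between the $x_i$.

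\subsection{Our Technique: Counting Edits}

The proofs in \cite{FHRS20,CJLZ20} keep comparing their summaries with the original windows of $s$, which have left the memory. For this they introduce an auxiliary problem: return a substring of $\of$ and a number that certifies it to be within a factor $\alpha$ of the closest one to the window. They show that such a pair determines the distance from the window to every substring of $\of$ within a factor $2\alpha+1$. They then combine these estimates to solve the auxiliary problem for longer windows, and finally convert its solution into an estimate of $d$.

We never ask how well a summary represents its window. When we replace windows, we regard this as editing the whole online string, pay for the edits, and continue with the edited string as a new input. The last stage edits what remains into $\of$. The total paid is at least $d$, because we really have turned $s$ into $\of$. For the upper bound we follow a single number, the distance from the whole current string to $\of$. No stage pays more than this number, so no stage more than doubles it.

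\begin{theorem}\label{thm:main}
For every $\delta>0$, a deterministic algorithm computes a $(2^{\lceil1/\delta\rceil}-1)$-approximation of $\ed(s,\of)$ in one pass over $s$ with $\tilde O(n^\delta/\delta)$ memory. In particular, the approximation factor is $O(2^{1/\delta})$.
\end{theorem}

\section{Constant Approximation for Edit Distance}\label{sec:constant}

The algorithm repeats the following operation.

\begin{definition}
A \textit{sweep} cuts a string $t$ into windows $t=x_1\cdots x_m$, in any way, and replaces each $x_i$ by a substring $z_i$ of $\of$ that minimizes $\ed(x_i,z_i)$. Its \textit{cost} is $\sum_i\ed(x_i,z_i)$.
\end{definition}

\begin{claim}\label{clm:sweep}
If a sweep of cost $c$ turns $t$ into $t'$, then
\[
\ed(t,t')\le c\le\ed(t,\of),\qquad\text{and hence}\qquad \ed(t',\of)\le2\ed(t,\of).
\]
\end{claim}

\begin{proof}
Editing the windows separately gives $\ed(t,t')\le c$. By \eqref{eq:split}, we can write $\of=y_1\cdots y_m$ with $\sum_i\ed(x_i,y_i)=\ed(t,\of)$. Each $y_i$ was a candidate for $z_i$, so $c\le\ed(t,\of)$. The last inequality follows from $\ed(t',\of)\le\ed(t',t)+\ed(t,\of)$.
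\end{proof}

To carry out a sweep we compute distances exactly in small space, as in \cite{FHRS20}. Appendix~\ref{sec:omitted} derives the following standard lemma from \eqref{eq:split} in a few lines.

\begin{lemma}\label{lem:exact}
Given random access to strings $x$ and $y$ of length at most $n^2$, one can compute $\ed(x,y)$ with $O(\log^2n)$ memory.
\end{lemma}

Call a string a \textit{phrase} if it is a single letter or a substring of $\of$. A phrase takes $O(\log n)$ bits, since a substring is given by its endpoints. Algorithm~\ref{alg:sweeps} runs $h-1$ sweeps at once, each reading the output of the previous one. A window consists of $B$ phrases, so each sweep divides the number of phrases by $B$. We write $|Q|$ for the number of phrases in a list $Q$, and $\langle Q\rangle$ for their concatenation, which is never written out.

\begin{algorithm}[h]
\caption{Approximating \ED\ by sweeps, with parameters $h$ and $B$.}\label{alg:sweeps}
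\begin{algorithmic}[1]
\State $C\gets0$, and $Q_1,\dots,Q_h\gets$ empty lists.
\For{each item of the stream}
  \State Append the item to $Q_1$.
  \For{$j=1,\dots,h-1$}
    \If{$|Q_j|=B$, or the item is the last one}\label{line:test}
      \State Try all substrings $z$ of $\of$, and keep one that minimizes $\ed(\langle Q_j\rangle,z)$.
      \State Add this distance to $C$, append $z$ to $Q_{j+1}$, and empty $Q_j$.
    \EndIf
  \EndFor
\EndFor
\State \Return $C+\ed(\langle Q_h\rangle,\of)$.
\end{algorithmic}
\end{algorithm}

\begin{mainagain}
For every $\delta>0$, a deterministic algorithm computes a $(2^{\lceil1/\delta\rceil}-1)$-approximation of $\ed(s,\of)$ in one pass over $s$ with $\tilde O(n^\delta/\delta)$ memory.
\end{mainagain}

\begin{proof}
We may assume $\delta\le1$. Run Algorithm~\ref{alg:sweeps} on the letters of $s$, with $h=\lceil1/\delta\rceil$ and $B=\lceil n^{1/h}\rceil$.

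\textit{Approximation.} Let $s_j$ be the concatenation of all phrases ever appended to $Q_j$. Then $s_1=s$, and for $j<h$ the string $s_{j+1}$ comes from $s_j$ by a sweep, of cost $c_j$ say. With $c_h=\ed(s_h,\of)$, the output is $c_1+\dots+c_h$. The triangle inequality along $s_1,\dots,s_h,\of$ and Claim~\ref{clm:sweep} give
\begin{equation}\label{eq:chain}
d\ \le\ \sum_{j=1}^h c_j\ \le\ \sum_{j=1}^h\ed(s_j,\of)\ \le\ \sum_{j=1}^h2^{j-1}d\ =\ (2^h-1)\,d.
\end{equation}

\textit{Memory.} The list $Q_1$ receives $n\le B^h$ phrases. If $Q_j$ receives $N$ phrases in all, then $Q_{j+1}$ receives $\lceil N/B\rceil$. So $Q_h$ receives at most $B$, and no list ever holds more than $B$. Each $\langle Q_j\rangle$ has length at most $Bn\le n^2$, and we can find any of its letters by scanning $Q_j$ and querying $\of$. Hence Lemma~\ref{lem:exact} computes all the distances, reusing the same space. The counter $C$ takes $O(h+\log n)$ bits by \eqref{eq:chain}. The total is $O(hB\log n+\log^2n)=\tilde O(n^\delta/\delta)$.
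\end{proof}

This completes the proof of the theorem of \cite{FHRS20}, which makes no claim about time. Our running time is $n^{O(\log n)}$, and Lemma~\ref{lem:exact} is the only step that is not polynomial. If it is replaced by a subroutine that overestimates distances by a factor of at most $1+\epsilon$, then Claim~\ref{clm:sweep} becomes $\ed(t,t')\le c\le(1+\epsilon)\ed(t,\of)$, and \eqref{eq:chain} gives the factor $(2+\epsilon)^h-1$. This is $O(2^h)$ for $\epsilon=1/h$. Such a replacement is how \cite{CJLZ20} obtains polynomial time.

\section{Memory in Terms of the Distance}\label{sec:small}

This section is not needed for Theorem~\ref{thm:main}. The chain \eqref{eq:chain} holds whenever the items of the stream concatenate to $s$, and whatever rule decides when a list is emptied. We can therefore change both.

First, we parse $s$ greedily into phrases, in the manner of Ziv and Merhav~\cite{ZM93}. The current phrase $w$ is initially the first letter of $s$. When a letter $a$ arrives, we test by brute force whether $wa$ is a substring of $\of$. If so, we set $w\gets wa$. If not, we release $w$ and set $w\gets a$. At the end we release $w$. This takes $O(\log n)$ memory.

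\begin{claim}\label{clm:parse}
The greedy parse releases at most $2d+1$ phrases.
\end{claim}

\begin{proof}
An optimal alignment cuts $s$ into at most $2d+1$ pieces: at most $d$ letters that are deleted or substituted, and at most $d+1$ substrings of $\of$. No piece contains the first letters of two released phrases. Otherwise it would contain a released phrase $w$ together with the next letter $a$, so $wa$ would be a substring of $\of$ and $w$ would not have been released.
\end{proof}

Second, since $d$ is unknown, we let the windows grow as the last list fills.

\begin{theorem}\label{thm:small}
For every integer $h\ge1$, a deterministic algorithm computes a $(2^h-1)$-approximation of $d=\ed(s,\of)$ in one pass over $s$ with $O\big(h(d+1)^{1/h}\log n+\log^2n\big)$ memory. It needs no advance knowledge of $d$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:sweeps} on the $N\le\min\{n,2d+1\}$ phrases of the greedy parse, with $B$ in line~\ref{line:test} replaced by the current value of $|Q_h|+1$. The approximation factor is given by \eqref{eq:chain}.

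A phrase reaches $Q_h$ only when $Q_1,\dots,Q_{h-1}$ have all just been emptied, so the threshold changes only when these lists are empty. Suppose that $Q_h$ ends with $m+1$ phrases. For each $k\le m$, its $k$th phrase was built with threshold $k$, and thus from exactly $k^{h-1}$ items of the stream. Therefore
\[
N\ \ge\ \sum_{k=1}^m k^{h-1}\ \ge\ \frac{m^h}{h},\qquad\text{so}\qquad m\le(hN)^{1/h}\le2(2d+1)^{1/h}.
\]
No list ever holds more than $m+1\le n$ phrases, and the memory count of Section~\ref{sec:constant} applies with $m+1$ in place of $B$.
\end{proof}

For $d\ge1$, taking $h=2$ gives a $3$-approximation with memory $\tilde O(\sqrt d)$, and taking $h=\lceil1/\delta\rceil$ gives an $O(2^{1/\delta})$-approximation with memory $\tilde O(d^\delta/\delta)$. The factors stated in \cite{LZ21} for these memory bounds are $3+\epsilon$ and $2^{O(1/\delta)}$, though the algorithms there run in polynomial time.

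\begin{thebibliography}{99}

\bibitem{AKO10}
A.~Andoni, R.~Krauthgamer, and K.~Onak.
Polylogarithmic approximation for edit distance and the asymmetric query complexity.
In \textit{FOCS}, 2010.

\bibitem{CFH21}
K.~Cheng, A.~Farhadi, M.~Hajiaghayi, Z.~Jin, X.~Li, A.~Rubinstein, S.~Seddighin, and Y.~Zheng.
Streaming and small space approximation algorithms for edit distance and longest common subsequence.
In \textit{ICALP}, LIPIcs 198, 54:1--54:20, 2021.

\bibitem{CJLZ20}
K.~Cheng, Z.~Jin, X.~Li, and Y.~Zheng.
Space efficient deterministic approximation of string measures.
arXiv:2002.08498, 2020.

\bibitem{FHRS20}
A.~Farhadi, M.~Hajiaghayi, A.~Rubinstein, and S.~Seddighin.
Asymmetric streaming algorithms for edit distance and LCS.
arXiv:2002.11342, 2020.

\bibitem{GMMMO03}
S.~Guha, A.~Meyerson, N.~Mishra, R.~Motwani, and L.~O'Callaghan.
Clustering data streams: Theory and practice.
\textit{IEEE Transactions on Knowledge and Data Engineering}, 15(3):515--528, 2003.

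\bibitem{Hir75}
D.~S. Hirschberg.
A linear space algorithm for computing maximal common subsequences.
\textit{Communications of the ACM}, 18(6):341--343, 1975.

\bibitem{JS26}
W.~Janczewski and T.~Starikovskaya.
Asymmetric streaming approximate pattern matching.
In \textit{CPM}, LIPIcs 369, article 19, 2026.

\bibitem{LZ21}
X.~Li and Y.~Zheng.
Lower bounds and improved algorithms for asymmetric streaming edit distance and longest common subsequence.
In \textit{FSTTCS}, LIPIcs 213, 27:1--27:23, 2021.

\bibitem{SS13}
M.~Saks and C.~Seshadhri.
Space efficient streaming algorithms for the distance to monotonicity and asymmetric edit distance.
In \textit{SODA}, 2013.

\bibitem{Sav70}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\textit{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem{ZM93}
J.~Ziv and N.~Merhav.
A measure of relative entropy between individual sequences with application to universal classification.
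\textit{IEEE Transactions on Information Theory}, 39(4):1270--1279, 1993.

\end{thebibliography}

\appendix
\section{Omitted proof}\label{sec:omitted}

The following is Savitch's recursion~\cite{Sav70}, applied to the halving of Hirschberg~\cite{Hir75}.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
If $|x|\le1$, then $\ed(x,y)$ equals $|y|-1$ when $x$ is a letter that occurs in $y$, and $\max\{|x|,|y|\}$ otherwise. If $|x|\ge2$, cut $x$ into halves $x_1x_2$. By \eqref{eq:split}, $\ed(x,y)$ is the minimum of $\ed(x_1,y_1)+\ed(x_2,y_2)$ over all cuts $y=y_1y_2$. Try the cuts one at a time and compute both terms recursively. The recursion has depth $O(\log n)$, and each level stores a constant number of indices and distances, each of $O(\log n)$ bits. Each call makes $O(n^2)$ recursive calls, so the time is $n^{O(\log n)}$.
\end{proof}

\end{document}
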